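# Exact low-frequency localization length of chains with Lévy-type disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-frequency Lyapunov exponent of a harmonic chain whose mass impurities are separated by independent random distances. A single asymptotic formula is proved at every mass ratio, for every spacing law with finite mean and for power-law tails of every index $\alpha>0$. For $1<\alpha<2$ it gives the law $\gamma\propto\omega^\alpha$ with an amplitude that is a polylogarithm of a reflection coefficient. This amplitude differs from that of second-order perturbation theory at every nonzero mass contrast. We also obtain all generalized Lyapunov exponents, settle the marginal case $\alpha=1$, and locate the maximum of $\gamma$ as a function of $\alpha$. Finally, we find the limit law of the thermal conductance for $1<\alpha<2$. The conductance is not self-averaging, and its mean changes decay law when $\alpha$ crosses the golden ratio.

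## I. Introduction

In a Lévy glass, scattering regions are separated by transparent ones whose sizes follow a power law [1]. To describe interference in such materials, Zakeri, Lepri and Wiersma [2] introduced a harmonic chain with impurity spacings distributed as $s^{-(1+\alpha)}$. From second-order perturbation theory and simulations they found that the inverse localization length behaves as $\gamma\propto\omega^\alpha$ for $1<\alpha<2$, in place of the usual $\omega^2$ [3]. They left open the case $\alpha<1$ and the origin of a peak of $\gamma$ as a function of $\alpha$.

Herrera-González and Méndez-Bermúdez [4] evaluated the second-order formula in closed form and argued that it applies at any mass contrast as $\omega\to0$. They found a logarithmic correction at $\alpha=2$ and observed a law $\omega^{2-\alpha}$ numerically for $\alpha<1$. For $\alpha=1$ they suggested $\omega/\ln^2\omega$, which their simulations could not confirm. Sepehrinia [5] carried the expansion in the impurity strength to fourth order, and Asatryan and Novikov [6] treated weakly scattering layered media. These analytical results are all perturbative. The rigorous expansions for random polymer models [7] concern blocks of bounded length.

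Low frequency, however, does not imply weak scattering in this model. For $1<\alpha<2$, localization is caused by empty gaps about one wavelength long. Each acts as a Fabry–Pérot slab whose reflectivity stays finite as $\omega\to0$. Our main result treats these slabs exactly. With unit springs and host masses, impurity density $\rho$, mean mass $\langle m\rangle$ and tail $\Pr(s>x)\simeq cx^{-\alpha}$, it gives

$$
\gamma(\omega)\simeq\rho\,c\,I_\alpha\,\mathrm{Li}_{1-\alpha}(r_0^2)\,(2\omega)^\alpha,\qquad 1<\alpha<2, \tag{1}
$$

where

$$
r_0=\frac{\sqrt{\langle m\rangle}-1}{\sqrt{\langle m\rangle}+1},\qquad
I_\alpha=\frac{\pi}{2\Gamma(\alpha)\sin(\pi\alpha/2)},\qquad
\mathrm{Li}_\nu(x)=\sum_{k\ge1}\frac{x^k}{k^\nu}.
$$

Equation (1) is a special case of a formula that needs no power law.

Several ingredients have a history. Our reference medium is chosen in the spirit of the coherent potential approximation [8]. The answer resembles the dilute-scatterer formula [9], which Bienaimé and Texier [10] applied to heavy-tailed impurity strengths. The treatment of phase harmonics builds on [7,11], and the use of Legendre functions for transmission goes back to [12].

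Section II states and proves the general formula. Section III applies it to power laws, and Section IV treats heat transport. Section V summarizes the results.

## II. Theoretical description

### A. Model

The equations of motion are

$$
m_n\ddot u_n=u_{n+1}-2u_n+u_{n-1}.
$$

Host sites have mass $1$ and impurities have mass $M=1+\delta>0$, with $\delta\ne0$ fixed. The distances $s_j\ge1$ between consecutive impurities are independent copies of a nonconstant integer variable $s$. We put $\rho=1/\langle s\rangle$, which may vanish, and $\langle m\rangle=1+\rho\delta$.

We call *zeta laws* the distributions $\Pr(s=k+d)=k^{-1-\alpha}/\zeta(1+\alpha)$, $k\ge1$, with $d=1$ as in [2] or $d=0$ as in [4].

The symbol $\simeq$ means that the ratio tends to one, and $\asymp$ that it stays between positive constants. The positive constants $C,c_1$ may change from line to line.

### B. Statistical properties of the spacings

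Let $\varphi(t)=\langle e^{its}\rangle$ and $\eta(t)=\langle\min(1,ts)\rangle$. Our only assumption is

$$
|1-\varphi(t)|\ge c_1\eta(t)\quad\text{for small }t>0. \tag{2}
$$

It holds whenever $\langle s\rangle<\infty$, because then $|1-\varphi(t)|\simeq\eta(t)\simeq t\langle s\rangle$. In general

$$
\operatorname{Im}\varphi(t)\ge\sin(1)\,\langle ts;\,ts\le1\rangle-\Pr(ts>1),
$$

so (2) follows from the bound $\Pr(ts>1)\le C\operatorname{Re}[1-\varphi(t)]$. We check this bound in two cases.

First, let $\Pr(s>x)\simeq cx^{-\alpha}$ with $0<\alpha<2$. Then $\langle s^2;s\le x\rangle=O(x^{2-\alpha})$. Hence, for bounded continuous $F$ with $F(y)=O(y^2)$,

$$
t^{-\alpha}\langle F(ts)\rangle\to c\int_0^\infty F(y)\,\frac{\alpha\,dy}{y^{1+\alpha}}. \tag{3}
$$

In particular $\operatorname{Re}[1-\varphi(t)]\simeq cI_\alpha t^\alpha$, which gives the bound.

Second, for zeta laws the constants can be taken independent of $\alpha$. For $t\le1/4$, pair each value $s>1/t$ with the more probable value $s'=s-\lfloor1/(2t)\rfloor$. Then sum the inequality $(1-\cos ts)+(1-\cos ts')\ge2-2\cos(1/8)$ against the law of $s$.

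### C. Transfer matrix approach

Write $\omega=2\sin(q/2)$ and $\kappa=\delta\tan(q/2)$. Between impurities, a solution of frequency $\omega$ is a combination of the waves $e^{\pm iqn}$. One gap followed by one impurity acts on their amplitudes by

$$
G=\begin{pmatrix}1+i\kappa&i\kappa\\-i\kappa&1-i\kappa\end{pmatrix}D(qs),\qquad D(\theta)=\operatorname{diag}(e^{i\theta},e^{-i\theta}).
$$

This matrix belongs to $SU(1,1)$, the group of matrices $\begin{pmatrix}a&b\\\bar b&\bar a\end{pmatrix}$ with $|a|^2-|b|^2=1$. Real solutions have amplitude vectors $(A,\bar A)$.

Let $\Pi_j=G_j\cdots G_1$. The Lyapunov exponent per impurity is the almost sure limit $\lambda=\lim j^{-1}\ln\|\Pi_j\|$. By the law of large numbers, the exponent per site is $\gamma=\rho\lambda$.

Define a complex effective mass, its reflection coefficient, and a random scattering strength:

$$
m_*=1+\frac{2iq\delta}{\varphi(2q)-1},\qquad
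r=\frac{\sqrt{m_*}-1}{\sqrt{m_*}+1},\qquad
Y=\frac{|r|\,\big|e^{2iqs}-\varphi(2q)\big|}{1-|r|^2}.
$$

The square root is the principal one. Under (2), $m_*\to\langle m\rangle$ and $r\to r_0$ as $\omega\to0$. We write $P_\nu$ for the Legendre function.

**Theorem 1.** *Assume (2). As $\omega\to0$,*

$$
\lambda(\omega)\simeq\tfrac12\big\langle\ln(1+Y^2)\big\rangle. \tag{4}
$$

*For each real $p$, uniformly in $j\ge1$ and in unit vectors $\mathbf e=(A,\bar A)$,*

$$
\ln\big\langle|\Pi_j\mathbf e|^p\big\rangle=j\,[\Lambda_p+o(\lambda)]+O(1),\qquad
\Lambda_p=\big\langle P_{p/2}(1+2Y^2)\big\rangle-1. \tag{5}
$$

*For zeta laws, both statements are uniform for $\alpha$ in compact subsets of $(0,\infty)$.*

The proof occupies the rest of this section. We work along an arbitrary sequence $q\to0$. To obtain uniformity for zeta laws, we also allow $\alpha\to\alpha_*>0$ along the sequence. Write $\eta=\eta(q)$, which tends to zero. There are two cases.

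- **Case A:** the mean is finite, or $\alpha_*>1$. Then $\langle s\rangle\to\bar s<\infty$ and $\eta\simeq q\bar s$. Uniform integrability gives $\langle\min(qs,q^2s^2)\rangle=o(q)$. We evaluate $r_0$ at the mass $\bar m=1+\delta/\bar s$, so $r_0\neq0$.
- **Case B:** the mean is infinite, or $\alpha_*\le1$. Then $\eta/q=\langle\min(1/q,s)\rangle\to\infty$, and $r_0=0$.

In both cases (2) gives $|1-\varphi(2kq)|\asymp\eta$ for each fixed integer $k\ne0$. We shall also use the expansion

$$
G=1+iqH(s)+O\big(\min(qs,q^2s^2)\big),\qquad
H(s)=\begin{pmatrix}s+\delta/2&\delta/2\\-\delta/2&-s-\delta/2\end{pmatrix}. \tag{6}
$$

### D. Effective medium

For $|w|<1$ let

$$
B_w=\frac1{\sqrt{1-|w|^2}}\begin{pmatrix}1&-w\\-\bar w&1\end{pmatrix}.
$$

If $t\ge1$, $m=1+\delta/t$ and $w=(\sqrt m-1)/(\sqrt m+1)$, direct multiplication gives

$$
B_w^{-1}H(t)B_w=t\sqrt m\,\operatorname{diag}(1,-1). \tag{7}
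$$

For general $w$, let $(a,b)$ be the first row of $g=B_w^{-1}GB_w$. With $U=e^{-2iqs}$ one finds

$$
\beta\equiv\frac ba=\frac{w'U-w}{1-\bar ww'U},\qquad
w'=w+\frac{i\kappa(1-w)^2}{1+i\kappa(1-w)}. \tag{8}
$$

We now show that $w$ can be chosen so that $\langle\beta\rangle=0$ exactly.

In Case A, locally uniformly in $w$,

$$
\frac{\langle\beta\rangle}{q}\to i\,\frac{\delta(1-w)^2/2-2\bar sw}{1-|w|^2}.
$$

The numerator has simple zeros at $r_0$ and $1/r_0$. On any small circle around $r_0$, the continuous function $\langle\beta\rangle$ therefore has winding number one when $q$ is small. It thus has a zero $w\to r_0$.

In Case B put $w=\tau x$ with $|x|\le2$, where $\tau=i\kappa/(1-\langle U\rangle)$. Then $|\tau|\asymp q/\eta\to0$ and $\langle|w'U-w|\rangle=O(q)$. The denominator of $\beta$ tends to one uniformly, so

$$
\langle\beta\rangle/(i\kappa)\to1-x
$$

uniformly in $x$. The winding argument now gives a zero with $x\to1$. Moreover $|\tau|\simeq|m_*-1|/4\simeq|r|$.

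Fix this $w$ from now on. In both cases $w\to r_0$ and $|w'|\simeq|w|\simeq|r|$. The matrices $g$ stay in a compact subset of $SU(1,1)$, so $|\beta|$ stays away from one. By (8),

$$
\sigma^2\equiv\langle|\beta|^2\rangle\le C\big(|w|^2\langle\sin^2qs\rangle+q^2\big)=o(\eta). \tag{9}
$$

It remains to relate $b$ to $Y$. Put $X=w'U-w$, so that $|X|\asymp|\beta|$. Equation (8) reads $X=\beta(1-|w|^2-\bar wX)$. Averaging gives $\langle X\rangle=-\bar w\langle\beta X\rangle=O(\sigma^2)$. Also

$$
X-\langle X\rangle=w'(U-\langle U\rangle),\qquad
|b|^2=\frac{|X|^2}{(1-|w|^2)(1-|w'|^2)}.
$$

Hence $|b|=(1+o(1))Y+O(\sigma^2)$, uniformly in $s$. By the Cauchy–Schwarz inequality,

$$
\langle Y^2\rangle\asymp\sigma^2,\qquad
\big\langle\,\big||b|^2-Y^2\big|\,\big\rangle=o(\sigma^2). \tag{10}
$$

These quantities are nontrivial: $\langle Y^2\rangle>0$ for small $q$ because $s$ is nonconstant.

### E. Phase dynamics

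In the new basis put $z=\bar A/A$. One step sends $A$ to $(a+bz)A$, and $z$ to $g\cdot z=(\bar b+\bar az)/(a+bz)$. Define a positive operator on functions on the unit circle by

$$
\mathcal Lf(z)=\big\langle|a+bz|^p f(g\cdot z)\big\rangle.
$$

Then $\mathcal L^j1(z_0)=\langle|A_j/A_0|^p\rangle$. We shall construct an approximate eigenfunction of $\mathcal L$.

Write $\mathcal L1=1+h$, with $h=\sum_kh_kz^k$. In the expansion of

$$
|a+bz|^p=(1-|\beta|^2)^{-p/2}|1+\beta z|^p
$$

in $\beta$ and $\bar\beta$, the linear term has zero mean by the choice of $w$. Thus $h$ and its first two angular derivatives are $O(\sigma^2)$, and

$$
|h_k|\le C\sigma^2/k^2\qquad(k\ne0).
$$

By Laplace's integral, the mean of $|a+bz|^p$ over the circle is $P_{p/2}(1+2|b|^2)$. Equation (10) then gives $h_0=\Lambda_p+o(\sigma^2)$.

Next we claim that, for each fixed $k\neq0$ and uniformly in $z$,

$$
\mathcal Lz^k=(1-d_k)z^k+o(\eta),\qquad|d_k|\asymp\eta,\qquad d_{-k}=\bar d_k. \tag{11}
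$$

The function $|a+bz|^p(g\cdot z)^k$ is smooth in $g$.

- In Case A, (6) and (7) give $\langle g\rangle=1+iq\bar s\sqrt{\bar m}\operatorname{diag}(1,-1)+o(q)$ and $\langle\|g-1\|^2\rangle=o(q)$. Taylor's formula yields (11) with $d_k=2ikq\bar s\sqrt{\bar m}$.
- In Case B, $g=D(qs)+O(|w||\sin qs|+q)$, and the error has mean $o(\eta)$. This yields (11) with $d_k=1-\varphi(-2kq)$.

Now take the real function

$$
f=1+\sum_{0<|k|\le k_0}\frac{h_k}{d_k}z^k.
$$

For fixed $k_0$, (9) gives $f=1+o(1)$, and (11) gives

$$
\mathcal Lf-f=h_0+O(\sigma^2/k_0)+o(\sigma^2).
$$

Letting $k_0$ grow sufficiently slowly along the sequence, we obtain

$$
\tfrac12\le f\le2,\qquad
e^{\Lambda_p-o(\sigma^2)}f\le\mathcal Lf\le e^{\Lambda_p+o(\sigma^2)}f. \tag{12}
$$

Since $\mathcal L$ is positive, these inequalities can be iterated. The change of basis is bounded, so (5) follows with $o(\sigma^2)$ in place of $o(\lambda)$.

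The norm $\|\Pi_j\|$ is comparable to the larger of $|\Pi_j\mathbf e|$ over two orthogonal vectors $\mathbf e$. Jensen's inequality therefore gives $p\lambda\le\Lambda_p+o(\sigma^2)$ for both signs of $p$. Finally, $\ln|a+bz|$ is $O(|b|)$ and has mean $\ln|a|$ over the circle. Hence, for $|p|\le1$,

$$
\Lambda_p=\tfrac p2\big\langle\ln(1+Y^2)\big\rangle+O(p^2\sigma^2).
$$

Divide by $|p|\sigma^2$, let $q\to0$, and then let $p\to0^\pm$. This proves (4). It also shows that $\lambda\asymp\sigma^2$, which completes (5). ∎

## III. Results for power-law spacings

### A. Lyapunov exponent

Let $\Pr(s>x)\simeq cx^{-\alpha}$, and put

$$
\Delta^2=\frac{4r_0^2}{(1-r_0^2)^2}=\frac{\rho^2\delta^2}{4\langle m\rangle}.
$$

If $\alpha\le1$, then $Y\to0$ uniformly. If $\alpha\geq2$, then $\langle Y^4\rangle\le C\langle\min(1,qs)^4\rangle=o(\langle Y^2\rangle)$. In both ranges (4) reduces to

$$
\lambda\simeq\tfrac12\langle Y^2\rangle=\frac{|r|^2\,\big(1-|\varphi(2q)|^2\big)}{2(1-|r|^2)^2}. \tag{13}
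$$

The standard small-$t$ expansions of $\varphi$ [13] now give five regimes.

- **For $\alpha>2$**, $1-|\varphi(t)|^2\simeq t^2\operatorname{Var}s$, and
$$\gamma\simeq\frac{\rho^3\delta^2\operatorname{Var}s}{8\langle m\rangle}\,\omega^2.$$
The same holds for any law of finite variance. Geometric spacings give the formula of [3].

- **For $\alpha=2$**, $1-|\varphi(t)|^2\simeq2ct^2\ln(1/t)$, and
$$\gamma\simeq\frac{c\rho^3\delta^2}{4\langle m\rangle}\,\omega^2\ln\frac1\omega.$$

- **For $1<\alpha<2$**, the logarithm in (4) cannot be linearized. Here $Y=(1+o(1))\Delta|\sin qs|+O(q)$, so replacing $Y$ by $\Delta|\sin qs|$ changes (4) by $o(q^\alpha)$. Applying (3) to the series of nonnegative terms
$$\tfrac12\ln(1+\Delta^2\sin^2y)=\sum_{k\ge1}\frac{r_0^{2k}}k(1-\cos2ky)$$
proves Eq. (1).

- **For $\alpha=1$**, $|1-\varphi(t)|\simeq ct\ln(1/t)$ and $1-|\varphi(t)|^2\simeq\pi ct$. Thus
$$\lambda\simeq\frac{\pi\delta^2}{16c}\,\frac{\omega}{\ln^2\omega}.$$

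- **For $0<\alpha<1$**, $1-\varphi(t)\simeq c\,\Gamma(1-\alpha)e^{-i\pi\alpha/2}t^\alpha$, and
$$\lambda\simeq\frac{\delta^2\cos(\pi\alpha/2)}{2^{2+\alpha}c\,\Gamma(1-\alpha)}\,\omega^{2-\alpha}.$$

In the last two regimes $\gamma=0$, as anticipated in [2,5]. The frequency laws proposed in [4] hold for the exponent per impurity. For $\alpha<1$, the number of impurities within distance $N$ of a given one is of order $N^\alpha$ [13]. Thus $\lambda$ sets the rate of stretched-exponential growth, of the kind discussed in [14].

We now compare (1) with the second-order formula of [2,4],

$$
\gamma_2=\frac{\rho\delta^2\omega^2}{8\langle m\rangle}\,
\frac{1-|\varphi(t)|^2}{|1-\varphi(t)|^2},\qquad t=2\sqrt{\langle m\rangle}\,\omega.
$$

Since $\mathrm{Li}_{-1}(r_0^2)=\Delta^2/4$, for $1<\alpha<2$ we obtain

$$
\lim_{\omega\to0}\frac\gamma{\gamma_2}
=\langle m\rangle^{1-\alpha/2}\,\frac{\mathrm{Li}_{1-\alpha}(r_0^2)}{\mathrm{Li}_{-1}(r_0^2)}. \tag{14}
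$$

*This ratio is never one.* The quotient of polylogarithms is the mean of $k^{\alpha-2}$ under weights proportional to $kr_0^{2k}$. It is less than one, so (14) is less than one for light impurities. Under the same weights, $k$ has mean $(\langle m\rangle+1)/(2\sqrt{\langle m\rangle})$. By Jensen's inequality, (14) is at least

$$
\big[2\langle m\rangle/(\langle m\rangle+1)\big]^{2-\alpha},
$$

which exceeds one for heavy impurities. As $M\to\infty$, the ratio (14) tends to $4^{2-\alpha}\Gamma(\alpha)$.

An independent check comes from expanding in $\epsilon=\rho\delta$:

$$
\mathrm{Li}_{1-\alpha}(r_0^2)=\frac{\epsilon^2}{16}-\frac{\epsilon^3}{16}+\frac{28+2^\alpha}{512}\,\epsilon^4+O(\epsilon^5).
$$

All three coefficients agree with the low-frequency limit of Eq. (22) of [5].

### B. Dependence on the Lévy exponent

The uniformity in Theorem 1 allows us to locate the maximum of $\gamma$. Take a zeta law, and let $\omega\to0$ and $\alpha\downarrow1$ together. Put $L=\ln(1/\omega)$ and $x=(\alpha-1)L$. Comparison of sums with integrals gives

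$$
\rho\simeq\zeta(2)(\alpha-1),\qquad
\operatorname{Re}[1-\varphi(2q)]\simeq\frac{\pi\omega e^{-x}}{\zeta(2)},\qquad
\operatorname{Im}\varphi(2q)\simeq\frac{2\omega(1-e^{-x})}{\zeta(2)(\alpha-1)}.
$$

The imaginary part dominates $1-\varphi$, and its square is negligible compared with the real part. Also $r\to0$, so (13) applies and gives

$$
\gamma\simeq\frac{\pi\zeta(2)^2\delta^2}{64}\,\frac\omega{L^3}\,\frac{x^3}{\sinh^2(x/2)}.
$$

The last factor vanishes at $0$ and $\infty$. Its unique maximum is at the root $x_*\approx2.58$ of $x\coth(x/2)=3$.

If instead $\alpha\to\alpha_*>1$, then $\gamma=O(\langle\sin^2qs\rangle)=o(\omega/L^3)$. Consequently, on any fixed interval $1<\alpha\le\alpha_1$, the maximizers of $\gamma$ satisfy

$$
\alpha_{\max}-1\simeq\frac{x_*}{\ln(1/\omega)}.
$$

A peak is therefore a property of the infinite chain and does not require sampling errors to explain it. It moves toward $\alpha=1$ as the frequency decreases, which is the direction observed in [2]. At the frequencies used there $L\le3$, too small for a quantitative comparison.

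### C. Fluctuations

Single-parameter scaling predicts $\Lambda_p\simeq\lambda\,p(p+2)/2$. Since

$$
P_{p/2}(1+2Y^2)=1+\tfrac14p(p+2)Y^2+O(Y^4),
$$

Eq. (13) shows that this holds for $\alpha\le1$ and for $\alpha\ge2$.

For $1<\alpha<2$, Eq. (3) gives instead

$$
\omega^{-\alpha}\Lambda_p\to c\int_0^\infty\big[P_{p/2}(1+2\Delta^2\sin^2y)-1\big]\frac{\alpha\,dy}{y^{1+\alpha}}. \tag{15}
$$

In particular $\Lambda_2/(4\lambda)\to\mathrm{Li}_{-1}(r_0^2)/\mathrm{Li}_{1-\alpha}(r_0^2)>1$. Single-parameter scaling thus fails at low frequency precisely for $1<\alpha<2$. Related deviations are known for unbounded on-site disorder [15], whereas here the masses take only two values.

## IV. Transport of heat

Let $1<\alpha<2$ and $\Pr(s>x)\simeq cx^{-\alpha}$. Assume that the support of $s$ contains two consecutive integers. We cut $N$ sites from the stationary infinite chain and attach them to two ordered host chains, which serve as Rubin–Greer heat baths [16].

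The sample contains a random number $N_d$ of impurities. The first impurity position $n_1\ge1$ has law $\Pr(n_1=n)=\rho\Pr(s\ge n)$ and is independent of the later spacings.

For $g\in SU(1,1)$ let $u(g)=|a|^2+|b|^2$. The transmission through $j$ impurities and the thermal conductance are

$$
\mathcal T_j=\frac2{1+u(\Pi_j)},\qquad J_N=\frac1{2\pi}\int_0^2\mathcal T_{N_d}(\omega)\,d\omega.
$$

Neither depends on $s_1$, which we take to be an independent copy of $s$.

Rigorous scaling laws are known for independent masses [17]. For the present disorder, Ref. [4] estimated a current of order $N^{-1/\alpha}$, with Langevin baths and free ends.

Define $\ell_N=(\rho cN)^{1/\alpha}$ and

$$
Q_\mu(y)=P_{-1/2+i\mu}(1+2\Delta^2\sin^2y),\qquad
\psi(\mu)=\int_0^\infty[1-Q_\mu(y)]\frac{\alpha\,dy}{y^{1+\alpha}},
$$

$$
W(\mu)=\frac{\mu\tanh\pi\mu}{\cosh\pi\mu}\,P_{-1/2+i\mu}\big(\sqrt{1+\Delta^2}\big)^2.
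$$

Let $\{y_i\}$ be a Poisson process on $(0,\infty)$ with intensity $\alpha y^{-1-\alpha}dy$.

**Theorem 2.** *As $N\to\infty$, $\ell_NJ_N$ converges in law to the nonconstant random variable*

$$
\mathcal J=\int_0^\infty dx\int_0^\infty d\mu\,W(\mu)\prod_iQ_\mu(xy_i). \tag{16}
$$

*Its mean is $\langle\mathcal J\rangle=\Gamma(1+1/\alpha)\int_0^\infty W\psi^{-1/\alpha}d\mu<\infty$, and*

$$
\langle J_N\rangle\simeq\frac{\langle\mathcal J\rangle}{(\rho cN)^{1/\alpha}}+\frac{\rho c}{\pi(\alpha-1)}\,N^{1-\alpha}. \tag{17}
$$

The second term dominates when $\alpha<(1+\sqrt5)/2$. It comes from samples lying inside a single gap. Rare gaps also control certain averages in incoherent Lévy transport [18]. The proof has four steps.

### A. Contribution of high frequencies

We first show that, for $0<\omega<2$ and $k\ge1$,

$$
\Big\langle\sup_{j\ge k}\mathcal T_j\Big\rangle\le\frac{Ce^{-c_1k\omega^\alpha}}{\cos(q/2)}. \tag{18}
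$$

Since $P_{-1/2}(u)<1$ for $u>1$, Eq. (15) gives $\Lambda_{-1}\le-c_1\omega^\alpha$ at small $\omega$. Take $f$ from (12) with $p=-1$. For $\omega\le\omega_0$, the sequence $Z_j=f(z_j)|A_0/A_j|$ is a positive supermartingale with $\langle Z_k\rangle\le2e^{-c_1k\omega^\alpha}$. We have

$$
\mathcal T_j\le\min(1,CZ_j^2),\qquad\Pr\Big(\sup_{j\ge k}Z_j>t\Big)\le\langle Z_k\rangle/t.
$$

Integrating this tail bound proves (18) for $\omega\le\omega_0$.

For $\omega\in[\omega_0,2]$ we use the real matrices $\mathbf T_m=\begin{pmatrix}2-m\omega^2&-1\\1&0\end{pmatrix}$. The blocks $\mathbf T_M\mathbf T_1^{s-1}$ have norm $O(s)$. By the support assumption, the group they generate contains $\mathbf T_M\mathbf T_1^{-1}$ and $\mathbf T_1^{-1}\mathbf T_M$. These are nontrivial upper and lower shears. The group is therefore noncompact and preserves no finite set of lines.

Let $\mathbf T^{(j)}$ be a product of $j$ blocks. Under these conditions Furstenberg's theorem states that $j^{-1}\langle\ln|\mathbf T^{(j)}\mathbf v|\rangle$ tends to a positive limit, uniformly in unit vectors $\mathbf v$ [19]. By continuity, each frequency has a neighborhood and an integer $l$ for which $\langle\ln|\mathbf T^{(l)}\mathbf v|\rangle\ge1$. Expanding in $p$ gives $\langle|\mathbf T^{(l)}\mathbf v|^{-p}\rangle\le1-p/2$ there, for all small $p>0$. Iteration and compactness give

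$$
\big\langle\|\mathbf T^{(j)}\|^{-p}\big\rangle\le Ce^{-c_1j}\quad\text{on }[\omega_0,2]
$$

for some $p\le1$. The change to plane waves has condition number $O(1/\sin q)$, so $\mathcal T_j\le C(\|\mathbf T^{(j)}\|\sin q)^{-p}$. Summing over $j\ge k$ completes the proof of (18).

Since $\mathcal T_j\le1$ and $d\omega=\cos(q/2)\,dq$, Minkowski's inequality yields, for every $p\ge1$,

$$
\Big\langle\Big(\sup_{j\ge k}\int_0^2\mathcal T_j\,d\omega\Big)^p\Big\rangle^{1/p}\le C_p\,k^{-1/\alpha}. \tag{19}
$$

Moreover $N_d/N\to\rho$ in probability. By (18), the range $q>x_0/\ell_N$ contributes negligibly to $\ell_NJ_N$, in probability, as $N\to\infty$ and then $x_0\to\infty$. We may therefore take $q=x/\ell_N$ with $x\le x_0$ and $x_0$ fixed.

### B. Removal of short gaps

Call a gap short if $s\le\varepsilon\ell_N$. Let $s_\varepsilon$ be the mean of a short gap, so that $s_\varepsilon\to\langle s\rangle$. Put $V=\exp[iqH(s_\varepsilon)]$. By (6),

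$$
\|\langle G-V\mid\text{short}\rangle\|+\langle\|G-V\|^2\mid\text{short}\rangle
\le Cq^2\langle s^2\mid\text{short}\rangle\le\frac{C\varepsilon^{2-\alpha}}N \tag{20}
$$

for large $N$.

Let $\widetilde\Pi_j$ be the product obtained by replacing each short block by $V$, and put $E_j=\widetilde\Pi_j^{-1}\Pi_j$. A long block leaves $E_j$ unchanged. For a short block,

$$
E_j-E_{j-1}=\widetilde\Pi_{j-1}^{-1}V^{-1}(G_j-V)\Pi_{j-1}.
$$

Stop the process when $\|\Pi_j\|>R$ or $\|E_j-1\|>1/2$. Before that time $\|\widetilde\Pi_j^{-1}\|\le2R$. Split the increments into conditional means and martingale differences. Then (20) and Doob's inequality bound the mean square of the stopped maximum of $\|E_j-1\|$ over $j\le N$ by $CR^4\varepsilon^{2-\alpha}$, for $\varepsilon\le1$.

To remove the stopping, use (12) with $p=2$. It makes $e^{-Cj\omega^\alpha}f(z_j)|A_j|^2$ a supermartingale. Since $N\omega^\alpha$ is bounded, applying the maximal inequality to two initial vectors gives

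$$
\Pr\Big(\max_{j\le N}\|\Pi_j\|>R\Big)\le C/R^2.
$$

Let $N\to\infty$, then $\varepsilon\to0$, and then $R\to\infty$. We find that $E_{N_d}\to1$ in probability, with bounds uniform in $x\le x_0$. As transmissions are bounded, replacing $\Pi_{N_d}$ by $\widetilde\Pi_{N_d}$ changes $\int_0^{x_0}\mathcal T\,dx$ by an amount whose mean absolute value vanishes in this limit.

### C. Averaging over frequency

Fix $\varepsilon$. Since $\rho N\Pr(s>y\ell_N)\to y^{-\alpha}$, the pairs $(j/(\rho N),s_j/\ell_N)$ of the long gaps converge to a Poisson process. Its intensity is $dt\,\alpha y^{-1-\alpha}dy$ on $(0,1)\times(\varepsilon,\infty)$. By Skorokhod's representation we may assume that this convergence and $N_d/N\to\rho$ hold almost surely.

Suppose there are $k$ long gaps, and put $B=B_{r_0}$ and $\widehat D=B^{-1}DB$. By (7), uniformly in $x\le x_0$,

$$
\widetilde\Pi_{N_d}=B\,D(x\theta_k)\widehat D(xy_k)\cdots\widehat D(xy_1)D(x\theta_0)\,B^{-1}+o(1).
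$$

Here $\theta_i\simeq\sqrt{\langle m\rangle}\,t_iN/\ell_N$, where $t_0,\dots,t_k$ are the lengths into which $k$ uniform points divide $[0,1]$.

Almost surely the $t_i$ are rationally independent. Since $N/\ell_N\to\infty$, every nonzero integer combination of the $\theta_i$ diverges. Approximate the transmission uniformly by trigonometric polynomials in the phases $x\theta_i$, with coefficients continuous in $x$. The Riemann–Lebesgue lemma shows that, under the integral over $x$, these phases may be replaced by independent uniform angles.

We use two classical identities [20]. The first is the Legendre product formula and the second is Mehler's formula:

$$
\int_0^{2\pi}P_\nu\big(u(gD(\theta)g')\big)\frac{d\theta}{2\pi}=P_\nu(u(g))\,P_\nu(u(g')),
$$

$$
\frac2{1+u}=2\pi\int_0^\infty\frac{\mu\tanh\pi\mu}{\cosh\pi\mu}\,P_{-1/2+i\mu}(u)\,d\mu.
$$

We have $u(B^{\pm1})=\sqrt{1+\Delta^2}$ and $u(\widehat D(y))=1+2\Delta^2\sin^2y$. The phase-averaged transmission is therefore

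$$
2\pi\int_0^\infty W(\mu)\prod_{y_i>\varepsilon}Q_\mu(xy_i)\,d\mu.
$$

Now $|Q_\mu|\le Q_0\le1$, $Q_\mu(y)=1+O(y^2)$ at fixed $\mu$, and $\sum y_i^2<\infty$ almost surely. Dominated convergence allows $\varepsilon\to0$, and letting $x_0\to\infty$ gives (16).

The Poisson identity $\langle\prod_iQ_\mu(xy_i)\rangle=e^{-x^\alpha\psi(\mu)}$ gives the stated mean. That mean is finite, and the integrals converge absolutely, because $|Q_\mu|\le Q_0$ and $\psi(0)>0$.

To see that $\mathcal J$ is nonconstant, use the product formula with $\nu=1$. It bounds the phase average of $u$ by $(1+\Delta^2)\exp(2\Delta^2x^2\sum y_i^2)$. Since $\mathcal T\ge1/u$, Jensen's inequality gives

$$
\mathcal J\ge c_1\Big(\sum_iy_i^2\Big)^{-1/2}.
$$

The sum is a one-sided stable variable of index $\alpha/2$, so it takes arbitrarily small values with positive probability. Thus $\mathcal J$ is finite but has unbounded support.

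### D. Rare samples

On the event $N_d>\rho N/2$, Eq. (19) makes $\ell_NJ_N$ uniformly integrable. This event contributes the first term of (17).

On the event $N_d=0$ we have $J_N=1/\pi$. Its probability is

$$
\rho\sum_{n>N}\Pr(s\ge n)\simeq\frac{\rho c}{\alpha-1}N^{1-\alpha},
$$

which gives the second term.

For the remaining samples we claim that

$$
\Pr(1\le N_d\le k)\le CkN^{-\alpha},\qquad k\le\rho N/2. \tag{21}
$$

The event is $n_1\le N<n_1+S_k$, where $S_k$ is a sum of $k$ spacings. If $n_1\le N/4$, then $S_k$ exceeds its mean by $N/4$. Truncation at $N$ and Chebyshev's inequality bound the probability of this by

$$
k\Pr(s>N)+16k\langle s^2;s\le N\rangle/N^2=O(kN^{-\alpha}).
$$

Each value $n_1>N/4$ has probability $O(N^{-\alpha})$. These values contribute at most $CN^{-\alpha}\sum_{i\ge0}\Pr(S_k>i)=O(kN^{-\alpha})$. This proves (21).

Choose $p$ with $1-1/p>1/\alpha$. By (19), (21) and Hölder's inequality, samples with $k/2<N_d\le k$ contribute at most $Ck^{-1/\alpha}(kN^{-\alpha})^{1-1/p}$ to $\langle J_N\rangle$. The sum over dyadic ranges up to $\rho N/2$ is

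$$
O\big(N^{-1/\alpha}N^{(1-\alpha)(1-1/p)}\big)=o(N^{-1/\alpha}).
$$

This proves (17). ∎

## V. Summary and conclusion

We have proved the low-frequency asymptotics of the Lyapunov exponent and of all its generalized versions, at arbitrary mass contrast and under the single condition (2). For $\alpha\le1$ and $\alpha\geq2$, weak scattering events dominate and single-parameter scaling holds. For $1<\alpha<2$, localization is produced by rare slabs of finite reflectivity. The exponent $\alpha$ found in [2] is then correct, but the perturbative amplitude must be replaced by Eq. (1). The same slabs keep the rescaled thermal conductance random in arbitrarily long samples.

The transport results concern Rubin–Greer baths, and the second term of (17) is specific to samples cut from a stationary chain. Langevin baths with fixed ends and the spreading of wavepackets have not been treated here.
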